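\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\title[Doubling and volume: isomorphisms of large order]{On Doubling and Volume:\\ Isomorphisms of Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiman conjectured an exact formula for the largest additive volume of a set of integers with given cardinality and doubling. We prove the corresponding formula, for every cardinality, doubling and dimension, when volume is defined by Freiman isomorphisms whose order exceeds an absolute constant. It follows from a structure theorem for ordinary isomorphisms: a set $A$ whose doubling exceeds the bound in Freiman's lemma by about $j|A|$ is a Cayley sum of sets of dimension $O(j+1)$ and has volume $e^{O(j+1)}|A|$, whatever its dimension. The original conjecture, which concerns order two, is not settled here.
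\end{abstract}

\maketitle

\section{Introduction}

The starting point of the structure theory of set addition is the following result.

\begin{theorem}[Freiman--Ruzsa]\label{thm:fr}
A finite set $A$ of integers with $|2A|\le K|A|$ lies in a multidimensional arithmetic progression of dimension at most $d(K)$ and cardinality at most $f(K)|A|$.
\end{theorem}

Following the proofs by Freiman \cite{F73}, Ruzsa \cite{Ru} and Bilu \cite{Bi}, the work of Chang \cite{Ch}, Schoen \cite{Sc} and Sanders \cite{Sa} led to $f(K)\le\exp(K^{1+o(1)})$; see Raghavan \cite{Ra} for recent progress on the covering form of the theorem. Freiman asked for an exact bound, in terms of the following notions.

Let $h\ge2$. Two finite subsets $A,B$ of abelian groups are {\it $F_h$--isomorphic} if there is a bijection $\phi:A\to B$ such that, for all $a_i,a_i'\in A$,
$$
a_1+\cdots+a_h=a_1'+\cdots+a_h'\iff \sum_i\phi(a_i)=\sum_i\phi(a_i').
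$$
A map satisfying the implication from left to right is an {\it $F_h$--homomorphism}. The {\it dimension} $\dim_h(A)$ is the largest $d$ for which $A$ has an $F_h$--isomorphic copy in $\Z^d$ lying in no hyperplane. The {\it volume} $\vol_h(A)$ is the least number of lattice points in the convex hull of such a copy. We omit the subscript when $h=2$.

\begin{conjecture}[Freiman \cite{F14}]\label{conj}
Let $A$ be a set of $k$ integers with $|2A|=ck-\binom{c+1}{2}+b+2$, where $2\le c\le k-1$ and $0\le b\le k-c-1$. Then
$$
\vol(A)\le 2^{c-2}(k-c+b+1)+1.
$$
\end{conjecture}

The case $c=2$ is the $(3k-4)$--Theorem. Jin \cite{Ji} treated large one--dimensional sets with $|2A|\le(3+\epsilon)k$. Freiman and Serra \cite{FS} established the formula for chains, and Freiman, Serra and Spiegel \cite{FSS} for unions of three segments. The latter authors also proposed a version for each dimension, in which the exponent is governed by the difference between $|2A|/|A|$ and the dimension.

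We solve the same extremal problem, with no restriction on the set, for all large $h$. Every $T\in[2k-1,\binom{k+1}{2}]$ can be written in a unique way as
\begin{equation}\label{eq:T}
T=ck-\binom c2+b,\qquad 2\le c\le k,\quad 0\le b\le\max\{k-c-1,0\}.
\end{equation}
From now on $c$ and $b$ have this meaning. The expression in Conjecture \ref{conj} is smaller by $c-2$, because each of the $c-2$ relations of order two which hold the extremal example together saves one sum, while a relation of higher order saves none. Put
$$
\vol_h(k,T,d)=\max\{\vol_h(A):A\subset\Z,\ |A|=k,\ |2A|=T,\ \dim_h(A)=d\}.
$$
Freiman's lemma \cite{F73} says that $\dim(A)\le c-1$, and $\dim_h(A)\le\dim(A)$, so only $1\le d\le c-1$ can occur.

\begin{theorem}\label{thm:main}
Let $h\ge10^{20}$ and $k\ge2$, let $T$ be as in \eqref{eq:T}, and let $1\le d\le c-1$. Then
$$
\vol_h(k,T,d)=h^{c-d-1}(k-c+b+1)+d.
$$
In particular, the largest volume of a set with cardinality $k$ and doubling $T$ is
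$$
h^{c-2}(k-c+b+1)+1,
$$
and only sets with $\dim_h(A)=1$ attain it.
\end{theorem}

The threshold on $h$ depends on neither $k$ nor $T$, so the formula covers the whole range from arithmetic progressions to Sidon sets. This uniformity comes from a structure theorem for isomorphisms of order two. We call
$$
j=c-1-\dim(A)\ge0
$$
the {\it excess} of $A$. It measures, roughly in multiples of $|A|$, how far $A$ is from equality in Freiman's lemma. Let $e_0=0$ and let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. The {\it Cayley sum} of nonempty sets $B_0,\dots,B_r\subset\Z^q$ is
$$
\bigcup_{i=0}^r B_i\times\{e_i\}\subset\Z^{q+r}.
$$
For $B\subset\R^d$ we write $\Vol(B)$ for $d!$ times the Lebesgue measure of the convex hull of $B$.

\begin{theorem}\label{thm:structure}
Let $A$ be a set of $k\ge2$ integers with doubling \eqref{eq:T}, dimension $d=\dim(A)$ and excess $j$. Then $A$ is $F_2$--isomorphic to a set $B\subset\Z^d$, lying in no hyperplane, such that
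\begin{enumerate}
\item[(i)] $\Vol(B)\le 10^{20j}(k-c+b+1)$, and
\item[(ii)] $B$ is a Cayley sum of subsets of $\Z^q$ for some $q\le304j+540$.
\end{enumerate}
In particular, $\vol(A)\le10^{20j}(k-c+b+1)+d$.
\end{theorem}

Both bounds have the right order of growth in $j$ (see Section \ref{sec:lb}). Their main feature is that they do not deteriorate with $d$. A set with bounded excess may have $|2A|/|A|$ as large as $|A|/2$, where the bounds in Theorem \ref{thm:fr} are exponential in $|A|$. Theorem \ref{thm:structure} shows that its volume is nevertheless linear in $|A|$, and that it consists of parallel pieces of bounded dimension in general position. Part (i) gives the dependence on the dimension predicted in \cite{FSS}, with a larger base. The closest earlier results are those of Stanchescu \cite{St}, which concern $d$--dimensional sets with doubling below about $(d+4/3)|A|$.

The proof is algebraic. As in Castelnuovo theory \cite{ACGH,EGH}, we count the points of a generic linear section of the variety parametrized by the monomials $x^a$, $a\in A$. The doubling bounds the dimension of the space of quadratic functions on this section. From this we construct polynomials of degree $O(j+1)$ which separate its points and lie in a small space. The parallel between sumsets and products of spaces of functions has also been studied by Bachoc, Couvreur and Z\'emor \cite{BCZ}.

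Section \ref{sec:prelim} collects the tools and Section \ref{sec:lb} gives the extremal examples. The central argument occupies Section \ref{sec:sep}. Cayley sums are treated in Section \ref{sec:cayley}, the two theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:final} discusses what remains open.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Universal models}
The following construction is standard; see Konyagin and Lev \cite{KL}. Let $A\subset\Z$ be finite, let $([a])_{a\in A}$ be the basis of $\Z^A$, and let $\Z^A_0$ be the subgroup of vectors with coordinate sum zero. Let $N_h$ be the real span of the vectors $\sum_{i=1}^h([a_i]-[a_i'])$ with $\sum a_i=\sum a_i'$. The group $\Z_0^A/(N_h\cap\Z^A)$ is free, and we identify it with $\Z^d$. Fix $a_0\in A$. The {\it universal model} $A^{(h)}\subset\Z^d$ consists of the classes of the vectors $[a]-[a_0]$.

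Every $F_h$--homomorphism from $A$ to a torsion--free abelian group is induced by an affine map on $\Z^d$. This applies to the inclusion $A\subset\Z$, so $A^{(h)}$ is $F_h$--isomorphic to $A$. It also applies to all other copies of $A$. Hence $d=\dim_h(A)$, and $\vol_h(A)$ is the number of lattice points in the convex hull of $A^{(h)}$.

Blichfeldt's inequality \cite{Bl} states that a $d$--dimensional lattice polytope $P\subset\R^d$ contains at most $\Vol(P)+d$ lattice points. Thus
\begin{equation}\label{eq:blich}
\vol_h(A)\le\Vol(A^{(h)})+\dim_h(A).
\end{equation}

\begin{lemma}\label{lem:proj}
For $|A|\ge2$ we have $\Vol(A^{(h)})\le h^{\dim(A)-\dim_h(A)}\Vol(A^{(2)})$.
\end{lemma}

\begin{proof}
Since $N_2\subset N_h$, we obtain $A^{(h)}$ from $A^{(2)}$ by $\dim(A)-\dim_h(A)$ successive lattice projections. Each is along a nonzero lattice vector in $h(P-P)$, where $P\subset\R^r$ is the current convex hull. Choose coordinates so that the projection $\pi$ forgets the last one. The length of the fibres of $P$ is a nonnegative concave function on $\pi(P)$ whose maximum is at least $1/h$. Its mean is therefore at least $1/(rh)$, which says that $\Vol(\pi(P))\le h\Vol(P)$.
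\end{proof}

\subsection{Linear sections}\label{sec:sections}
In this subsection and in Section \ref{sec:sep} we identify a set $A$ of $k\ge2$ integers with $A^{(2)}\subset\Z^d$. Thus $A-A$ generates $\Z^d$, and
\begin{equation}\label{eq:rigid}
\text{every $F_2$--homomorphism $A\to\C$ is affine.}
\end{equation}
Let $P$ be the convex hull of $A$ and put $n=k-d$. The map $x\mapsto(x^a)_{a\in A}$ embeds $(\C^*)^d$ in ${\mathbb P}^{k-1}$. The closure $X$ of its image is irreducible and lies in no hyperplane. Choose
$$
f_i=\sum_{a\in A}c_{ia}x^a,\qquad 1\le i\le d,
$$
with generic complex coefficients, and let $\Gamma$ be the set of their common zeros in $(\C^*)^d$. We also regard the $f_i$ as linear forms on ${\mathbb P}^{k-1}$. We need four classical facts.

\begin{theorem}\label{thm:classical}
With this notation the following hold.
\begin{enumerate}
\item[(i)] {\rm(Kouchnirenko \cite{Ko})} We have $|\Gamma|=\Vol(A)$, and the determinant $D=\det(x_l\,\partial f_i/\partial x_l)$ vanishes nowhere on $\Gamma$.
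\item[(ii)] {\rm(Bertini; see \cite[Lecture 18]{Ha})} The section $X_i=X\cap\{f_1=\dots=f_i=0\}$ spans the linear space $\{f_1=\dots=f_i=0\}$ for $i\le d$, and it is irreducible for $i<d$. The last section $X_d$ is the image of $\Gamma$.
\item[(iii)] {\rm(General position; see \cite[Chapter III, \S1]{ACGH})} Any $n$ points of $X_d$ are linearly independent.
\item[(iv)] {\rm(Euler--Jacobi formula, Khovanskii \cite{Kh})} If all the exponents of a Laurent polynomial $g$ lie in the interior of $dP$, then $\sum_{p\in\Gamma}g(p)/D(p)=0$.
\end{enumerate}
\end{theorem}

Let $V\subset\C^\Gamma$ be the span of the functions $x^a$, $a\in A$. By (ii) and (iii) we have $\dim V=n$, and the values of an element of $V$ at any $n$ points can be prescribed in exactly one way. For spaces of functions $E,E'$ we denote by $EE'$ the span of the products $ee'$. Powers $E^s$ always refer to this product, while $E^{\oplus s}$ is the space of $s$--tuples.

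The next lemma is Castelnuovo's argument.

\begin{lemma}\label{lem:cast}
Let $A$ have excess $j$. Then $\dim V^2\le(j+2)n$. If $j=0$, then $\Vol(A)\le k-c+b+1$.
\end{lemma}

\begin{proof}
Let $V_i$ be the space of linear forms restricted to the cone over $X_i$, so that $\dim V_i=k-i$ and $\dim V_0^2=T$. For $i<d$ the restriction map $V_i^2\to V_{i+1}^2$ is onto. Its kernel contains $f_{i+1}V_i$, which has dimension $k-i$ because $X_i$ is irreducible. As $T=\sum_{i=0}^{c-1}(k-i)+b$, we obtain
$$
\dim V^2\le\sum_{i=d}^{c-1}(k-i)+b\le(j+1)n+b\le(j+2)n.
$$
Suppose that $j=0$, so that $n=k-c+1$. If $n=1$ then $|\Gamma|=1$. Otherwise $n+b+1\le2n-1$. Among at most $2n-1$ points of $\Gamma$, each one is separated from the others by a product of two elements of $V$. Since $\dim V^2\le n+b$, the set $\Gamma$ cannot contain $n+b+1$ points.
\end{proof}

\section{A lower bound for the volume}\label{sec:lb}

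We adapt the examples of \cite{F14,FS}, replacing the ratio $2$ by $h$.

\begin{lemma}\label{lem:lb}
For $h\ge3$, $T$ as in \eqref{eq:T} and $1\le d\le c-1$, we have
$$
\vol_h(k,T,d)\ge h^{c-d-1}(k-c+b+1)+d.
$$
\end{lemma}

\begin{proof}
Put $\ell=k-c+b+1$ and start from $A_0=\{0\}\cup[b+1,\ell]$. This set has $k_0=k-c+2$ elements, and $2A_0=\{0\}\cup[b+1,2\ell]$ has $2k_0-1+b$ elements. Either $A_0=\{0,1\}$, or $A_0$ contains the progression $0,b+1,2b+2$. In both cases $\dim_h(A_0)=1$ and $\vol_h(A_0)=\ell+1$.

Now adjoin $c-2$ elements one at a time, writing $M$ for the current maximum. In the first $c-d-1$ steps adjoin $hM$. The relation $M+\dots+M=hM+0+\dots+0$ keeps the dimension equal to one, so the volume becomes $h^{c-d-1}\ell+1$. In the remaining $d-1$ steps adjoin $(h+1)M$. This element occurs equally often on the two sides of any relation of order $h$. The universal model is therefore replaced by a pyramid of height one over it, and both the dimension and the volume increase by one.

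Each new element exceeds $2M$, so the step which brings the cardinality to $i$ creates $i$ new sums. The final doubling is $2k_0-1+b+\sum_{i=k_0+1}^k i=T$.
\end{proof}

The same construction with $h=2$ and $b=0$ gives $d$--dimensional sets with excess at most $c-d-1$ and volume $2^{c-d-1}(k-c+1)+d$. Hence the bound in Theorem \ref{thm:structure}(i) must be exponential in $j$.

For part (ii), take linearly independent vectors $v_i,w_i$, $1\le i\le r$, and a set of integers $F_2$--isomorphic to $\bigcup_i\{v_i,v_i+w_i,v_i+2w_i\}$. Here $k=3r$, $d=2r-1$ and $j\le k-d-1=r$. In a Cayley sum, every three--term progression lies in a single piece. The $r$ differences are independent in every $d$--dimensional copy, so $q\ge r\ge j$.

\section{Separating the points of a section}\label{sec:sep}

We keep the notation of Section \ref{sec:sections} and put $\rho=j+2$, so that $\dim V^2\le\rho n$.

\subsection{A subspace with slowly growing powers}
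We first find a subspace $E$ whose square is generated by few multipliers, and from which $V$ can be recovered by taking quotients. The proof combines a perturbation argument for linear maps of maximal rank, which goes back to Flanders \cite{Fl}, with a linear version of Ruzsa's covering argument.

\begin{lemma}\label{lem:E}
There are subspaces $U\subset E\subset V$ such that
\begin{enumerate}
\item[(i)] $\dim U\le4\rho$ and $E^2=UE$, and
\item[(ii)] for every $v\in V$ there is a nonzero $z\in E$ with $zv\in E^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=2\rho$. For a subspace $L\subset V$ and ${\bf u}\in L^{\oplus t}$, consider
$$
\mu_{\bf u}:L^{\oplus t}\to L^2,\qquad {\bf g}\mapsto u_1g_1+\dots+u_tg_t.
$$
Let $\nu(L)$ be the least dimension of $\ker\mu_{\bf u}$. It is attained on a dense Zariski open set of tuples ${\bf u}$. We have $\nu(V)\ge tn-\rho n=\rho n$. Choose $L$ of least dimension with $\nu(L)\ge\rho n$. Then $\dim L\ge n/2$.

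Fix ${\bf u}$ for which $\mu_{\bf u}$ has maximal rank, let $W$ be its image, and put
$$
Z=\{z\in L: zL\subset W\}.
$$
Clearly $u_1,\dots,u_t\in Z$. We claim that $\ker\mu_{\bf u}\subset Z^{\oplus t}$. Let ${\bf g}\in\ker\mu_{\bf u}$ and suppose that $\mu_{\bf w}({\bf g})\notin W$ for some ${\bf w}\in L^{\oplus t}$. For small $\epsilon\ne0$, the image of $\mu_{{\bf u}+\epsilon{\bf w}}$ contains both $\mu_{\bf w}({\bf g})$ and a small perturbation of a basis of $W$. This contradicts the maximality of the rank. So $\mu_{\bf w}({\bf g})\in W$ for all ${\bf w}$, and the claim follows by taking ${\bf w}$ with a single nonzero entry.

Since ${\bf u}\in Z^{\oplus t}$, a generic ${\bf u}'\in Z^{\oplus t}$ also gives a map of maximal rank on $L^{\oplus t}$. Its image lies in $W$ and hence equals $W$. By the claim applied to ${\bf u}'$, its kernel lies in $Z^{\oplus t}$. Therefore $\nu(Z)=\nu(L)$, and the choice of $L$ gives $Z=L$. In other words,
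$$
L^2=u_1L+\dots+u_tL.
$$

Next choose $v_1,\dots,v_r\in V$, with $r\ge0$ as large as possible, such that the space $W'=L^2+v_1L+\dots+v_rL$ has dimension $\dim L^2+r\dim L$. Then $rn/2\le\dim V^2$, so $r\le2\rho$. Put
$$
E=L+\langle v_1,\dots,v_r\rangle,\qquad U=\langle u_1,\dots,u_t,v_1,\dots,v_r\rangle.
$$
These satisfy (i). By the maximality of $r$, for every $v\in V$ the map $L\to V^2/W'$ given by multiplication by $v$ has a nonzero kernel. Since $W'\subset E^2$, this proves (ii).
\end{proof}

For $p\in\Gamma$, let $O_p$ be the set of $v\in V$ such that $zv\in E^2$ for some $z\in E$ with $z(p)\ne0$. This set is constructible, so it either contains a dense Zariski open subset of $V$ or lies in a proper closed subset. Let $\Gamma_0$ be the set of points $p$ for which the first alternative holds.

\begin{lemma}\label{lem:good}
We have $|\Gamma\setminus\Gamma_0|\le n-1$. For every $p\in\Gamma_0$ and $v\in V$ there is
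\begin{equation}\label{eq:den}
z\in E^2\quad\text{with}\quad z(p)\ne0\quad\text{and}\quad zv\in E^3.
\end{equation}
\end{lemma}

\begin{proof}
Choose $v$ outside all the sets $O_p$ with $p\notin\Gamma_0$. The nonzero element $z$ given by Lemma \ref{lem:E}(ii) vanishes on $\Gamma\setminus\Gamma_0$, and it has at most $n-1$ zeros. If $p\in\Gamma_0$, every $v\in V$ is a difference of two elements of $O_p$, and we take for $z$ the product of their multipliers.
\end{proof}

In particular $\Gamma_0$ is not empty. The space $E$ has no common zero on $\Gamma_0$, and since $E^2=UE$ neither has $U$. Choose $u_0\in U$ vanishing nowhere on $\Gamma_0$. {\it Until the end of Lemma \ref{lem:delta} we restrict all functions to $\Gamma_0$ and divide $U$, $E$ and $V$ by $u_0$.} Lemma \ref{lem:E}(i) and \eqref{eq:den} remain valid, and now $1\in U$, so that $E^s\subset E^{s+1}$. The space $V$ is spanned by the functions $y_a=x^a/u_0$, and it separates the points of $\Gamma_0$.

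Fix $p\in\Gamma_0$ and put
$$
\m=\{e\in E:e(p)=0\},\qquad U_p=U\cap\m.
$$
The elements of $E^s$ which vanish at $p$ form the space $\m E^{s-1}$.

\subsection{Absence of tangent vectors}
The next lemma is the only place where we use \eqref{eq:rigid}.

\begin{lemma}\label{lem:tangent}
We have $\m\subset\m^2E^8$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear functional on $E^{10}$ which vanishes on $\m^2E^8$ and on the constants. It suffices to show that $\lambda$ vanishes on $E$. Indeed, this gives $\m\subset\m^2E^8+\C$, and evaluation at $p$ removes the constant.

Define a linear map $\phi:E^{10}\to\C[\varepsilon]/(\varepsilon^2)$ by $\phi(f)=f(p)+\lambda(f)\varepsilon$. If $f\in E^r$, $g\in E^s$ and $r+s\le10$, then $(f-f(p))(g-g(p))\in\m^2E^8$. Hence
\begin{equation}\label{eq:mult}
\phi(fg)=\phi(f)\phi(g).
\end{equation}
For $v\in V$ choose $z$ as in \eqref{eq:den}. Then $\phi(z)$ is invertible, and we put
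$$
\psi(v)=\phi(zv)/\phi(z).
$$
Let $z_i$ denote a multiplier for $v_i$. We apply \eqref{eq:mult} to three identities.
\begin{enumerate}
\item[(a)] If $z,z'$ are two multipliers for $v$, then $z'(zv)=z(z'v)$ in $E^5$. So $\psi$ is well defined. Taking $z=1$ shows that $\psi=\phi$ on $E$.
\item[(b)] If $v_3=\alpha v_1+\beta v_2$, then $z_1z_2(z_3v_3)=\alpha z_2z_3(z_1v_1)+\beta z_1z_3(z_2v_2)$ in $E^7$. So $\psi$ is linear.
\item[(c)] If $v_1v_2=v_3v_4$, then $z_3z_4(z_1v_1)(z_2v_2)=z_1z_2(z_3v_3)(z_4v_4)$ in $E^{10}$. So $\psi(v_1)\psi(v_2)=\psi(v_3)\psi(v_4)$.
\end{enumerate}

As $y_a(p)\ne0$, we can write $\psi(y_a)=y_a(p)(1+\theta(a)\varepsilon)$. By (c) the map $\theta:A\to\C$ is an $F_2$--homomorphism. By \eqref{eq:rigid} we have $\theta(a)=\theta_0+\xi\cdot a$ for some $\theta_0\in\C$ and $\xi\in\C^d$. Applying $\psi$ to the relations $\sum_ac_{ia}y_a=0$ gives
$$
\sum_{l=1}^d\xi_l\Big(x_l\frac{\partial f_i}{\partial x_l}\Big)(p)=0,\qquad 1\le i\le d.
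$$
Theorem \ref{thm:classical}(i) now gives $\xi=0$. Thus $\psi(v)=v(p)(1+\theta_0\varepsilon)$ for all $v\in V$, and $v=1$ shows that $\theta_0=0$. Hence $\lambda$ vanishes on $E$.
\end{proof}

\subsection{Separating functions}
Put $I_s=U_pE^{s-1}$. These spaces increase with $s$, their elements vanish at $p$, and $EI_s=I_{s+1}$. We first isolate $p$ modulo $U_p$. The important point is that the degree needed is an absolute constant.

\begin{lemma}\label{lem:w}
There is $w\in E$ with $w(p)=1$ and $w\m\subset I_{11}$.
\end{lemma}

\begin{proof}
We have $E^2=UE=E+I_2$. Choose a linear projection $\pi:E^2\to E$ with kernel contained in $I_2$, and define
$$
e*e'=\pi(ee'),\qquad e,e'\in E.
$$
This product is bilinear and commutative with unit $1$, though it need not be associative. Evaluation at $p$ is multiplicative for it, so $\m$ is an ideal. By induction on $s$, a $*$--product of $s$ elements of $E$, bracketed in any way, is congruent modulo $I_s$ to their ordinary product. In particular,
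\begin{equation}\label{eq:ass}
e*(e'*e'')-(e*e')*e''\in E\cap I_3.
\end{equation}

Let $J_0=E\cap I_{10}$, and let $J$ be the span of $E*J_0$. Then
$$
J_0\subset J\subset E\cap I_{11}\subset\m.
$$
For $e''\in J_0$, relation \eqref{eq:ass} gives $e*(e'*e'')\in(e*e')*e''+J_0\subset J$. So $J$ is an ideal. By \eqref{eq:ass} again, $E/J$ is a commutative and associative algebra of finite dimension.

By Lemma \ref{lem:tangent}, every $e\in\m$ is a sum of products of ten elements of $E$, two of which lie in $\m$. Replacing these by $*$--products changes $e$ by an element of $E\cap I_{10}=J_0$. Therefore the ideal $\m/J$ of $E/J$ equals its own square. Nakayama's lemma provides $w\in1+\m$ with $w*\m\subset J$. It follows that $w\m\subset J+I_2\subset I_{11}$.
\end{proof}

Let $m=\dim U-1$, so that $m\le4j+7$.

\begin{lemma}\label{lem:delta}
The space $E^{19m+1}$ contains every function on $\Gamma_0$.
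\end{lemma}

\begin{proof}
We show that it contains the indicator function of $p$. Let $u_1,\dots,u_m$ be a basis of $U_p$. By Lemmas \ref{lem:tangent} and \ref{lem:w},
$$
wu_i\in(w\m)\,\m E^8\subset U_p\,\m E^{18}.
$$
Hence $wu_i=\sum_lg_{il}u_l$, where $g_{il}\in E^{19}$ and $g_{il}(p)=0$. Put
$$
\Delta=\det(w\delta_{il}-g_{il})\in E^{19m},
$$
with $\Delta=1$ if $m=0$. Then $\Delta(p)=1$, and $\Delta u_l=0$ for all $l$ by Cramer's rule. Consequently $\Delta w\m\subset\Delta I_{11}=0$.

It remains to check that $p$ is the only common zero of $\m$, for then $\Delta w$ is the required indicator. If $\m$ vanishes at $p'$, every element of $E^3$ takes the same value at $p$ and $p'$. By \eqref{eq:den} so does every element of $V$, and hence $p'=p$.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $A$ have excess $j$, and put $s=76j+135$. Then
\begin{enumerate}
\item[(i)] $\Vol(A)\le55^{4j+7}n$, and
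\item[(ii)] $iP$ has no interior lattice point for any integer $1\le i\le d-s$.
\end{enumerate}
\end{corollary}

\begin{proof}
From $E^2=UE$ we get $E^{19m+1}=U^{19m}E$. As $\dim U=m+1$, Lemma \ref{lem:delta} gives $|\Gamma_0|\le\binom{20m}{m}n$. Together with Lemma \ref{lem:good} and $\binom{20m}{m}\le(20e)^m$, this yields
$$
\Vol(A)=|\Gamma|\le\Big(\binom{20m}{m}+1\Big)n\le55^{4j+7}n.
$$

Return now to the original spaces of functions on $\Gamma$. By Lemma \ref{lem:delta}, some element of $V^{19m+1}$ is nonzero at $p$ and vanishes on the rest of $\Gamma_0$. Multiply it by an element of $V$ which is nonzero at $p$ and vanishes at the at most $n-1$ points of $\Gamma\setminus\Gamma_0$. We have $19m+2\le s$, and monomials vanish nowhere on $\Gamma$. So there is a Laurent polynomial $g$, with exponents in $sP$, which is nonzero at exactly one point of $\Gamma$.

Suppose that $a$ is an interior lattice point of $iP$, where $1\le i\le d-s$, and let $a_0\in A$. The exponents of $x^{a+(d-s-i)a_0}g$ lie in the interior of $dP$. This contradicts Theorem \ref{thm:classical}(iv).
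\end{proof}

\section{Cayley sums}\label{sec:cayley}

Haase, Nill and Payne \cite{HNP} proved that the condition in Corollary \ref{cor:sep}(ii) forces a Cayley decomposition with $q=O(s^2)$. We need $q$ to be linear in $s$, so we include a proof of this form. The use of a largest simplex comes from \cite{HNP}, and the bound on the set $F$ below is essentially due to Nill \cite{Ni}.

\begin{lemma}\label{lem:cayley}
Let $A\subset\Z^d$ be a finite set lying in no hyperplane, with convex hull $P$, and let $s\ge0$ be an integer. Suppose that $iP$ has no interior lattice point for $1\le i\le d-s$. Then an affine automorphism of $\Z^d$ maps $A$ to a Cayley sum of subsets of $\Z^q$ with $q\le4s$.
\end{lemma}

\begin{proof}
Identify $a\in A$ with $(a,1)\in\Z^{d+1}$, and call the last coordinate the height. Say that a linear subspace $W\subset\R^{d+1}$ is {\it admissible} if there are a set $B\subset A$ spanning $W$ and a lattice vector
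$$
\omega=\sum_{a\in B}\alpha_aa,\qquad\text{all }\alpha_a>0,
$$
of height at most $\frac34\dim W$. Adding to $\omega$ elements of $A$ which form a basis modulo $W$, we obtain an interior lattice point of $iP$ with $1\le i\le d+1-\frac14\dim W$. Hence every admissible subspace has dimension at most $4s$.

Choose a basis $S\subset A$ of $\R^{d+1}$ whose determinant is largest in absolute value. Let $F\subset S$ index those coordinates, in the basis $S$, which are not integral on all of $\Z^{d+1}$, and let $W_0$ be the span of $F$. Each element of the finite group $\Z^{d+1}/\Z S$ has a unique representative $\sum_{a\in F}\alpha_aa$ with $0<\alpha_a\le1$. Over this group, each $\alpha_a$ is uniformly distributed on $\{1/N,2/N,\dots,1\}$ for some $N\ge2$, so its mean is at most $3/4$. Thus $W_0$ is admissible. Let $W$ be a maximal admissible subspace containing $W_0$.

Let $\Lambda$ be the image of $\Z^{d+1}$ in $\R^{d+1}/W$, and let $\bar A$ be the set of distinct nonzero images of elements of $A$. We claim that every basis of $\R^{d+1}/W$ contained in $\bar A$ is a basis of $\Lambda$. By the choice of $S$, all minors of the matrix of coordinates of $A$ in the basis $S$ have absolute value at most one. The coordinates outside $F$ are integral. Hence elements of $A$ which form a basis modulo $W_0$ form a basis of the quotient lattice. The claim follows on completing the given basis with elements of $A$ which form a basis of $W/W_0$.

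Suppose that $\bar A$ is linearly dependent. By the claim, each element of a minimal dependent subset is an integer combination of the others, so the dependence can be written with coefficients $\pm1$. Lifting it to $A$, we find disjoint sets $Y,Y'\subset A$ with $|Y|\le|Y'|$ and
$$
v=\sum_{a\in Y}a-\sum_{a\in Y'}a\in W,
$$
such that $W'=W+\langle Y\cup Y'\rangle$ has dimension $\dim W+|Y|+|Y'|-1$. We have $|Y'|\ge2$, because the elements of $\bar A$ are distinct and nonzero. For small $\epsilon>0$, the lattice vector
$$
\omega+\sum_{a\in Y}a=(\omega+\epsilon v)+(1-\epsilon)\sum_{a\in Y}a+\epsilon\sum_{a\in Y'}a
$$
is a combination of $B\cup Y\cup Y'$ with positive coefficients. Its height exceeds that of $\omega$ by $|Y|\le\frac23(|Y|+|Y'|-1)$. So $W'$ is admissible, a contradiction.

Therefore $\bar A$ is a basis of $\Lambda$. If $W=0$, then $A$ is the vertex set of a unimodular simplex and we take $q=0$. Otherwise $W$ contains an element of $A$, and the affine surjection $\Z^d\to\Lambda$ sends $A$ onto $\{0\}\cup\bar A$. In suitable coordinates this map is a coordinate projection, and it exhibits $A$ as a Cayley sum with $q=\dim W-1$.
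\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $B=A^{(2)}$. For $j=0$, part (i) is Lemma \ref{lem:cast}. Let $j\ge1$. Since $n-j=k-c+1\ge1$, we have $n\le(j+1)(k-c+1)$. By Corollary \ref{cor:sep}(i),
$$
\Vol(B)\le55^{11j}\,2^j(k-c+1)\le10^{20j}(k-c+b+1).
$$
Part (ii) follows from Corollary \ref{cor:sep}(ii) and Lemma \ref{lem:cayley}, after an affine automorphism of $\Z^d$. The bound on $\vol(A)$ follows from \eqref{eq:blich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Lemma \ref{lem:lb}. For the upper bound, let $|A|=k$, $|2A|=T$ and $\dim_h(A)=d$, and put $d'=\dim(A)$. The excess of $A$ is $c-1-d'\ge0$. By \eqref{eq:blich}, Lemma \ref{lem:proj} and the bound on $\Vol(A^{(2)})$ just proved,
$$
\vol_h(A)\le h^{d'-d}\,10^{20(c-1-d')}(k-c+b+1)+d\le h^{c-d-1}(k-c+b+1)+d.
$$
The last expression is strictly decreasing for $1\le d\le c-1$, which gives the final assertion.
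\end{proof}

\section{Final Remarks}\label{sec:final}

No attempt has been made to optimize the constant $10^{20}$. It enters only through Theorem \ref{thm:structure}(i): if that bound holds for universal models with a base $C$, then Theorem \ref{thm:main} holds for all $h\ge\max\{C,3\}$. We expect the formula to be true for every $h\ge3$.

Order two is of a different nature. For large $h$, a set with positive excess is never extremal, so the exact value is decided by Lemma \ref{lem:cast}. For $h=2$, the conjectured bound is attained by sets of arbitrarily large excess, and no loss in the count of Section \ref{sec:sep} can be afforded. The sharp estimate that would be needed closely parallels the conjectures of Eisenbud, Green and Harris \cite{EGH} on the number of points in uniform position on a finite intersection of quadrics. Corollary \ref{cor:sep} is an estimate of that kind, with a larger base, for linear sections of toric varieties.

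\end{document}
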